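\documentclass[aps,pre,onecolumn,amsmath]{revtex4-1}
\usepackage{amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ii{{\rm i}}
\def\dd{{\rm d}}
\def\T{{\mathbb{T}}}
\def\E{{\cal E}}
\def\bpi{{\bm\pi}}

\begin{document}

\title{Exact separability complexity of Liouvillian dynamics for Anosov maps of the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the growth rate of the separability entropy of a classical phase space density for every smooth area-preserving Anosov map of the two-torus, every smooth initial density and every smooth decomposition of phase space. The s-complexity vanishes if the map is smoothly conjugate to a linear one, and equals the Kolmogorov-Sinai entropy otherwise. In particular it is positive for the perturbed cat map, although that map has a finite Markov partition. For arbitrary smooth conservative maps of a $2d$-dimensional torus we bound the rate by $d\lambda_{\max}$, half of the earlier estimate.
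\end{abstract}

\maketitle

\section{Introduction}

How many products of a function of position and a function of momentum does it take to write down a chaotically transported density? Can a clever choice of coordinates keep this number small? Prosen \cite{prosen} measured its logarithm by the \emph{separability entropy}, and called its growth rate, for the worst density in the best coordinates, the \emph{s-complexity} $C_{\rm s}$. He argued that $C_{\rm s}\le 2d\lambda_{\max}$ in $2d$ dimensions, and found positive rates numerically for non-linear chaotic maps. He conjectured that the rate does not depend on the coordinates, and stated that a finite Markov partition forces $C_{\rm s}=0$. He left as a challenge the proof of $C_{\rm s}>0$ in any example.

Schmidt decompositions of classical densities had also been considered by Lakshminarayan \cite{laks}. Later studies compared the separability entropy numerically with its quantum counterpart \cite{bcp,bcr}. For quadratic quantum Hamiltonians, entanglement growth has been expressed through Lyapunov exponents \cite{bhy}, but that setting is linear. To our knowledge the challenge has remained open.

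Here we solve the problem for all smooth area-preserving Anosov maps of the two-torus, including the infimum over coordinates. A transported density is nearly constant along a foliation, which forms a three-web with the two families of coordinate lines. Curvature of a smooth web is known to obstruct separability, by work of Joly, M\'etivier and Rauch \cite{jmr} and Christ \cite{christ}; see also \cite{rz}. Our foliation is too rough to have a curvature. Its roughness is governed by the Anosov cocycle of Hurder and Katok \cite{hk}, which Leclerc \cite{leclerc} has used to obtain Fourier decay. We show that this roughness makes the web curved \emph{at most scales, in all smooth coordinates}. We then prove a purity estimate with the optimal exponent under this weak hypothesis.

\section{Separability entropy and its growth rate}

Smooth means $C^\infty$. Volume $|\cdot|$ on the torus is normalized to one, and $\|\cdot\|$ is the $L^2$ norm. Let $\phi$ be a smooth volume-preserving diffeomorphism of $\T^{2d}$, and put $f=\phi^{-1}$. Let $\rho$ be a smooth real function with $\|\rho\|=1$, mean $\bar\rho$ and variance $v=1-\bar\rho^2$. A decomposition of phase space is a smooth diffeomorphism $\bpi$ of $\T^d\times\T^d$. The density at time $t$ is then the kernel
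\begin{equation}
K_t(x,y)=\rho\big(f^t(\bpi(x,y))\big).
\end{equation}
Write $\mu_1\ge\mu_2\ge\dots$ for the singular values of a kernel. With $\nu_n=\mu_n(K_t)^2/\|K_t\|^2$, the quantities of Ref.~\cite{prosen} are
\begin{equation}
h_t=-\sum_n\nu_n\ln\nu_n,\qquad C_{\rm s}[\phi]=\inf_{\bpi}\,\sup_{\rho\ge0}\,\limsup_{t\to\infty}\frac{h_t}{t}.
\end{equation}
We also follow the relative squared error of the best approximation by at most $e^{\sigma t}$ products,
\begin{equation}
w_t(\sigma)=\sum_{n>e^{\sigma t}}\nu_n .
\end{equation}
Let $\lambda_{\max}$ be the essential supremum of the top Lyapunov exponent of $f$. For symplectic maps, and for $d=1$, it is the same as that of $\phi$.

\begin{theorem}\label{t1}
For all $\phi,\rho,\bpi$ we have $w_t(\sigma)\to0$ when $\sigma>d\lambda_{\max}$, and $\limsup h_t/t\le d\lambda_{\max}$. Hence $C_{\rm s}\le d\lambda_{\max}$.
\end{theorem}

Now let $d=1$ and let $\phi$ be Anosov, with Lyapunov exponent $\lambda>0$. By Pesin's formula, $\lambda$ is its Kolmogorov-Sinai entropy. Call $\phi$ \emph{linearizable} if $H\circ f=L\circ H$ for a smooth diffeomorphism $H$ and a linear automorphism $L$. Such an $H$ preserves area, because $L$ is ergodic. In this case let $\ell\ne0$ be a linear form vanishing on the contracting direction of $L$, and put $S=\ell\circ H\circ\bpi$, using lifts to the plane. Define
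\begin{equation}
\Gamma=\begin{cases}|\{\partial_x\partial_yS\neq0\}|&\text{if $\phi$ is linearizable},\\ 1&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{t2}
For every smooth area-preserving Anosov diffeomorphism of $\T^2$, and all $\rho$ and $\bpi$,
\begin{equation}\label{main}
\lim_{t\to\infty}w_t(\sigma)=\begin{cases}\Gamma v,&0<\sigma<\lambda,\\0,&\sigma>\lambda,\end{cases}
\qquad\quad \lim_{t\to\infty}\frac{h_t}{t}=\Gamma v\lambda .
\end{equation}
Consequently $C_{\rm s}=0$ if $\phi$ is linearizable, and $C_{\rm s}=\lambda$ if it is not.
\end{theorem}

The last sentence follows from (\ref{main}). Concentrated non-negative densities have $v$ arbitrarily close to $1$, and for a linearizable map the choice $\bpi=H^{-1}$ gives $\Gamma=0$.

\section{Derivation of the growth rate}

Positive constants $c,C$ may depend on the fixed data, but not on $t$ or on the scale parameters. We write $\asymp$ for equality up to such constants.

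\subsection{Upper bound}

Use $\nu_n\le1/n$, and Gibbs' inequality against weights proportional to $n^{-1-\epsilon}$. For every $\epsilon>0$ this gives
\[
M_t\le h_t\le(1+\epsilon)M_t+C_\epsilon,\qquad M_t=\sum_n\nu_n\ln n=t\int_0^\infty w_t(\sigma)\,\dd\sigma .
\]
Cut the $x$-torus into cubes of side $\asymp\delta$, and freeze $x$ at the centre of each cube. The resulting kernel $K_t^\delta$ has rank $O(\delta^{-d})$, and $\|K_t-K_t^\delta\|\le Ce^{Ct}\delta$. Since $\|K_t\|\ge c$, we get $w_t(\sigma)\le\min\{1,Ce^{2t(C-\sigma/d)}\}$. So the $w_t$ have a common integrable majorant, and in both theorems the claims on $h_t$ follow from those on $w_t$.

Fix $\lambda_{\max}<\lambda''<\lambda'$ and put
\[
G(z)=m^{-1}\ln\max_{{\rm dist}(z,z')\le\eta}\|Df^m(z')\|\ \ge0 .
\]
By Kingman's theorem, for $m$ large and then $\eta$ small, $G$ is as close as we like in $L^1$ to the top exponent. That exponent is invariant, so the same holds for the Birkhoff average of $G$ under $f^m$. This average is therefore below $\lambda''$ outside a set of arbitrarily small measure.

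Take $z$ outside that set and $t$ large. By induction on $j\le t/m$, the map $f^{mj}$ sends the ball of radius $e^{-\lambda't}$ about $z$ into the ball about $f^{mj}z$ of radius
\[
e^{-\lambda't}\exp\Big(m\sum_{i<j}G(f^{mi}z)\Big)\le e^{(\lambda''-\lambda')t}<\eta .
\]
Hence, for $\delta=ce^{-\lambda't}$, the bounded functions $K_t-K_t^\delta$ tend to zero in measure, and so in $L^2$. This proves Theorem \ref{t1}.

\subsection{A reduction, and linearizable maps}

Let $\E(K,R)$ be the $L^2$ distance from $K$ to the kernels of rank at most $R$. Put
\[
\|K\|_R^2=\sum_{n\le R}\mu_n^2=\|K\|^2-\E(K,R)^2,\qquad \Lambda(K)=\sum_n\mu_n^4 .
\]
We call $\Lambda$ the purity. Both $\|\cdot\|_R$ and $\Lambda^{1/4}$ are norms, and
\begin{equation}\label{kyfan}
\|K\|_R\le\min\{\|K\|,\ (R\Lambda(K))^{1/4},\ R^{1/2}\mu_1\}.
\end{equation}
Call a sequence of kernels $G_t$ \emph{spread} if $\|G_t\|_{e^{\sigma t}}\to0$ for every $0<\sigma<\lambda$. Spread sequences form a vector space, closed under approximation in $\limsup_t\|\cdot\|$.

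Put $\tilde\rho=\rho-\bar\rho$ and $\tilde K_t=K_t-\bar\rho$. It suffices to find an open set $\Omega$ with $|\Omega|=\Gamma$ such that:
\begin{itemize}
\item[(A)] each point of $\Omega$ has a neighbourhood $B$ such that $\chi\tilde K_t$ is spread for every smooth real $\chi$ supported in $B$;
\item[(B)] $\E(1_{\Omega^c}\tilde K_t,e^{\sigma t})\to0$ for every $\sigma>0$.
\end{itemize}
Indeed, (A) and partitions of unity on compact subsets of $\Omega$ show that $1_\Omega\tilde K_t$ is spread. A constant has rank at most one, so (B) gives
\[
\E(1_\Omega\tilde K_t,2e^{\sigma t})-o(1)\le\E(K_t,e^{\sigma t})\le\|1_\Omega\tilde K_t\|+o(1).
\]
Area is mixing, so $\|1_\Omega\tilde K_t\|^2\to|\Omega|v$ and $\|K_t\|\to1$. Thus $w_t(\sigma)\to\Gamma v$ for $0<\sigma<\lambda$. Theorem \ref{t1} covers $\sigma>\lambda$.

For a linearizable map take $\Omega=\{S_{xy}\ne0\}$. By linearity and $L^2$ approximation, it is enough to check (A) and (B) when $\tilde\rho\circ H^{-1}$ is a single non-constant Fourier mode. The eigendirections of $L$ are irrational. So, uniformly on bounded subsets of the plane, $\tilde K_t=e^{\ii\tau S}+o(1)$ with $|\tau|\asymp e^{\lambda t}$. H\"ormander's theorem \cite{horm} states that $\mu_1(\chi e^{\ii\tau S})\le C|\tau|^{-1/2}$ if $S_{xy}\neq0$ on the support of $\chi$. With (\ref{kyfan}) this gives (A).

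The gradient of a $C^1$ function vanishes almost everywhere on its zero set. Hence $\Omega^c$ agrees, up to measure zero, with the compact set where $S_{xy}$ vanishes to infinite order. Take the grid squares of side $\asymp e^{-\sigma t/3}$ that meet this set. Their union exceeds it by measure $o(1)$. On each square $S_{xy}=O(e^{-2\lambda t})$, so $e^{\ii\tau S}$ is uniformly within $o(1)$ of a product. There are $O(e^{2\sigma t/3})$ squares, which gives (B).

\subsection{Roughness of the stable foliation}

From now on $\phi$ is not linearizable, and ``stable'' refers to $f$. Besides the basic theory of Anosov maps \cite{kh,bowen}, we use three known results on smooth area-preserving Anosov maps of $\T^2$.
\begin{itemize}
\item[(F1)] The stable and unstable line fields are $C^{1+\beta}$ for every $\beta<1$ \cite{hk}.
\item[(F2)] If the stable line field has a Lipschitz derivative, the map is linearizable \cite{hk,ghys}; see also \cite{gu}.
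\item[(F3)] For a H\"older function of mean zero, the Birkhoff sums divided by $\sqrt n$ converge in law to a Gaussian. Its variance is positive unless the function is the coboundary of a H\"older function \cite{bowen,pp}.
\end{itemize}

Fix any $0<\beta<1$. Let $X$ be a unit stable vector field, and $Z$ the unstable field with $\det(X,Z)=1$. For a large even iterate $g$ of $f$,
\[
Dg\,X=a\,X\circ g,\qquad Dg\,Z=a^{-1}Z\circ g,\qquad 0<a<1,\quad a\in C^{1+\beta}.
\]
Put $a_j=\prod_{i<j}a\circ g^i$, and let $Z^s$ be the flow of $Z$.

We need the usual distortion bounds. Let $z'=Z^sz$ with $0<|s|\le1$. Write $g^jz'=Z^{s_j}g^jz$, and let $n$ be the first index with $|s_n|\ge1$. Then $|s_n|\le C$, the $|s_j|$ grow at least geometrically, and $a(g^jz)s_{j+1}/s_j=e^{O(s_j)}$. Hence, for $j\le n$,
\begin{equation}\label{dist}
\omega_j:=\frac{a_j(z)s_j}{s}=e^{O(s_j)},\qquad \frac{a_j(z')}{a_j(z)}=e^{O(s_j)},\qquad a_n(z)\asymp|s|,\qquad\sum_{j\le n}|s_j|^\beta\le C .
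\end{equation}

\begin{lemma}\label{l1}
Let $q$ be bounded, with $q=a^k\,q\circ g+b$ and $k\ge1$. (i) If $b\in C^\beta$, then $q\in C^\beta$. If $b$ is Lipschitz, then $q$ is Lipschitz along stable leaves. (ii) If $k\ge2$ and $b\in C^{1+\beta}$, then $q\in C^{1+\beta}$.
\end{lemma}

\begin{proof}
We have $q=\sum_ja_j^k\,b\circ g^j$. Along a stable arc of length $s\le1$, the $j$th term changes by $O(a_j^ks^\beta)$, or by $O(a_j^ks)$ if $b$ is Lipschitz. Along an unstable arc, (\ref{dist}) gives
\[
|q(z')-q(z)|\le C\sum_{j<n}a_j^k|s_j|^\beta+Ca_n^k\le C|s|^\beta\sum_ja_j^{k-\beta}+C|s|\le C|s|^\beta .
\]
Local product structure now gives (i).

For (ii), the $X$ and $Z$ derivatives of the $j$th term are $O(a_j^{k-1})$, so $q\in C^1$. Differentiating the equation shows that $Zq$ and $Xq$ satisfy equations of the same form, with exponents $k-1$ and $k+1$ and with $C^\beta$ inhomogeneous terms. Apply (i).
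\end{proof}

Write $X=(\cos\varphi,\sin\varphi)$. Then $\nabla\varphi=\kappa X+pX^\perp$, where $\kappa$ is the curvature of the stable leaves and $p={\rm div}\,X$. Since $\det Dg=1$, curvature and divergence transform according to
\begin{equation}\label{coh}
\kappa=a^3\,\kappa\circ g-\det\big(Dg\,X,D^2g(X,X)\big),\qquad p=a\,p\circ g+b,\quad b=X\ln a .
\end{equation}
By Lemma \ref{l1}, $\kappa\in C^{1+\beta}$. As $a=|Dg\,X|$, the function $b$ depends smoothly on position, $X$ and $\kappa$. So $b\in C^{1+\beta}$, and $p$ is $C^\beta$ and Lipschitz along stable leaves.

The H\"older function $A=(Za)\,p\circ g+Zb$ is our version of the Anosov cocycle of Ref.~\cite{hk}. Define
\[
\Sigma(z,r)=\sum_{j\ge0:\ a_j(z)>r}A(g^jz).
\]
Changing $r$ by a factor at most $M\ge2$ adds or removes $O(\ln M)$ terms. Moving $z$ along a stable arc of bounded length, or an unstable arc of length at most $r$, changes $\Sigma$ by $O(1)$, by bounded distortion and H\"older continuity. Therefore
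\begin{equation}\label{stab}
\Sigma(z',r')=\Sigma(z,r)+O(\ln M)
\end{equation}
whenever $M^{-1}\le r'/r\le M$, and $z'$ is reached from $z$ by a bounded stable arc and an unstable arc of length at most $Mr$.

\begin{lemma}\label{l2}
Uniformly in $z$ and $0<|s|\le1$,
\begin{equation}\label{incr}
\frac{p(Z^sz)-p(z)}{s}=\Sigma(z,|s|)+O(1).
\end{equation}
Moreover, as $T\to\infty$,
\begin{equation}\label{clt}
\sum_{0\le k<T}\big|\{z:|\Sigma(z,2^{-k})|\le T^{1/4}\}\big|=o(T).
\end{equation}
\end{lemma}

\begin{proof}
Put $Q_j=[p(g^jz')-p(g^jz)]/s_j$. By (\ref{coh}), for $j<n$,
\[
Q_j=\frac{\omega_{j+1}}{\omega_j}Q_{j+1}+A(g^jz)+O(|s_j|^\beta).
\]
Multiply by $\omega_j$ and sum. Since $Q_n=O(1)$, (\ref{dist}) gives $Q_0=A_n(z)+O(1)$, where $A_n=\sum_{j<n}A\circ g^j$. As $a_n(z)\asymp|s|$, this is (\ref{incr}).

If $A$ were the coboundary of a H\"older function, $\Sigma$ would be bounded. Then $p$ would be Lipschitz along both foliations, so $\nabla\varphi$ would be Lipschitz, contradicting (F2). Hence $|\{|A_n|\le n^{1/3}\}|\to0$. This follows from (F3) if $A$ has mean zero, and from the ergodic theorem otherwise.

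For fixed $z$, each $\Sigma(z,2^{-k})$ with $k<T$ equals $A_n(z)$ for some $n\le CT$, and each $n$ occurs for at most $C$ values of $k$. So the left side of (\ref{clt}) is at most
\[
CT^{3/4}+C\sum_{n\le CT}|\{|A_n|\le n^{1/3}\}|=o(T).\qedhere
\]
\end{proof}

\subsection{Curvature at most scales}

We now use $(x,y)=\bpi^{-1}(z)$ as coordinates. Let $\Omega$ be the open set where $X$ is tangent to neither coordinate line.

We claim that $|\Omega|=1$. Otherwise $\varphi$ agrees locally with a smooth function on a set of positive measure, and the two gradients agree almost everywhere there. Then $p=X^\perp\cdot\nabla\varphi$ agrees with a Lipschitz function on a set $E$ with $|E|>0$. For all small $s>0$ we have $|E\cap Z^{-s}E|\ge|E|/2$, and $|\Sigma(\cdot,s)|\le C$ on this intersection by (\ref{incr}). This contradicts (\ref{clt}). So (B) is trivial, and only (A) remains.

Fix $z_0\in\Omega$ and a small coordinate square $B^*$ around it. There the stable leaves have a slope $\theta$ bounded away from $0$ and $\infty$. They are the level curves of a function $u\in C^{1+\beta}$, with $u_x,u_y$ bounded away from zero and $\theta=-u_x/u_y$. Put
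\[
\psi=\ln|\theta|,\qquad\Theta=\psi_x+\theta\psi_y .
\]
These are smooth functions of position, $X$ and $\kappa$, so $\psi,\Theta\in C^{1+\beta}$.

Write the area as $J\,\dd x\,\dd y$, and $X=m(\partial_x+\theta\partial_y)$, where $m\ne0$ is a smooth function of $(x,y,\theta)$. Then $p=m\theta_y+J^{-1}(\partial_x+\theta\partial_y)(Jm)$. The last term is a smooth function of $(x,y,\theta,\Theta)$. It follows that
\begin{equation}\label{lip}
\psi_y-\frac{p}{m\theta}\quad\text{and}\quad\psi_x+\frac pm\quad\text{are Lipschitz.}
\end{equation}

Consider rectangles in $B^*$ with corners
\[
z_1=(x,y),\quad z_2=(x',y),\quad z_3=(x',y'),\quad z_4=(x,y').
\]
Numerical subscripts will denote values at these corners. A rectangle is determined by $(y,u_2,u_3,u_4)$, since one can solve successively for $x'$, $y'$ and $x$. This change of variables has Jacobian $\pm u_x(z_2)u_y(z_3)u_x(z_4)$, and
\[
|u_2-u_3|\asymp|y-y'|,\qquad|u_3-u_4|\asymp|x-x'| .
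\]
Rescale $u$ affinely, by a large factor, with $u(z_0)=1/2$. Then every point of $Y\times[0,1]^3$ corresponds to a rectangle in $B^*$, where $Y$ is a small closed interval around the ordinate of $z_0$. Let $B$ be a square around $z_0$ on which $0<u<1$ and $y$ is interior to $Y$.

Our substitute for the web curvature $\psi_{xy}$ is the mixed difference
\[
D=\psi_1-\psi_2+\psi_3-\psi_4 .
\]
Fix a large integer $T$, and consider dyadic intervals $I\subset[0,1)$ of length $|I|=2^{-k}$ with $0\le k<T$. Call $I$ \emph{curved} if
\begin{equation}\label{curved}
|D|\ge|x-x'|\,|y-y'|
\end{equation}
for every rectangle in $B^*$ with $u_3\in I$ whose longer side $r$ lies in $[T^{-3}|I|,T|I|]$. Let ${\cal N}(s)$ count the intervals containing $s$ that are not curved.

\begin{lemma}\label{l3}
$\int_B{\cal N}(u(x,y))\,\dd x\,\dd y=o(T)$.
\end{lemma}

\begin{proof}
By (\ref{clt}), it suffices to show for large $T$ that $I$ is curved whenever some $\hat z\in B$ has $u(\hat z)\in I$ and $|\Sigma(\hat z,|I|)|>T^{1/4}$.

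Take a rectangle as in the definition, and suppose $r=|x-x'|$. For $\eta$ between $y$ and $y'$ put $z=(x,\eta)$ and $z'=(x',\eta)$. Since $|u(z)-u(\hat z)|\le CT|I|$, (\ref{stab}) gives $|\Sigma(z,r)|\ge T^{1/4}-C\ln T$.

The point $z'$ is reached from $z$ by an unstable arc of length $\asymp r$ and a stable arc of length $O(r)$. By (\ref{incr}) and the Lipschitz bound along stable leaves, $|p(z')-p(z)|\ge cT^{1/4}r$. By (\ref{lip}), $|\psi_y(z')-\psi_y(z)|\ge r$ for large $T$. This difference is continuous in $\eta$, so its sign is constant. Its integral from $y$ to $y'$ is $D$, which gives (\ref{curved}). If $r=|y-y'|$, use $\psi_x$ instead.
\end{proof}

\subsection{The purity estimate}

Put $N=4^T$, and call dyadic intervals of length $1/N$ \emph{cells}. Fix a smooth real $\chi$ supported in $B$.

\begin{lemma}\label{l4}
Let $0<\epsilon<1$ and let $T$ be large. Let $F$ be real, zero outside $[0,1)$, with $|F|\le1$ and mean zero on every cell. Suppose $F$ vanishes
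\begin{itemize}
\item[(a)] wherever ${\cal N}>\epsilon T$, and
\item[(b)] within distance $T^{-2}|I|$ of the midpoint of every dyadic $I\subset[0,1)$ with $|I|>2^{-T}$.
\end{itemize}
Then $\Lambda(\chi F(u))\le C_\epsilon N^{-1+3\epsilon}$.
\end{lemma}

\begin{proof}
Take $\beta=1-\epsilon/3$. For dyadic $I$ put $F_I=F1_I$ and
\[
\Lambda_I=\Lambda(\chi F_I(u))=\int\prod_{i=1}^4\chi_iF_I(u_i)\,\dd x\,\dd x'\,\dd y\,\dd y' .
\]
Let $I_0,I_1$ be the halves of $I$. We claim that
\begin{align}
\Lambda_I&\le C|I|/N&&\text{if }|I|=2^{-T},\label{r0}\\
\Lambda_I&\le8(\Lambda_{I_0}+\Lambda_{I_1})&&\text{always},\label{r1}\\
\Lambda_I&\le\Lambda_{I_0}+\Lambda_{I_1}+C|I|N^{-1+\epsilon}&&\text{if $I$ is curved}.\label{r2}
\end{align}
Granting these, iterate from $[0,1)$ down to length $2^{-T}$, discarding intervals on which $F=0$. By (a), each remaining interval has at most $\epsilon T$ ancestors that are not curved. Each generation has total length at most one. Hence
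\[
\Lambda_{[0,1)}\le C8^{\epsilon T}(T+1)N^{-1+\epsilon}\le CN^{-1+3\epsilon}.
\]

The constraint $u_2,u_3,u_4\in I$ gives $\Lambda_I\le C|I|^3$, which is (\ref{r0}). The triangle inequality for $\Lambda^{1/4}$ gives (\ref{r1}).

For (\ref{r2}), insert $F_I=F_{I_0}+F_{I_1}$ at each corner. We must bound the fourteen mixed terms. The symmetries $x\leftrightarrow x'$ and $y\leftrightarrow y'$ act transitively on the corners. So in each mixed term we may assume that $u_2,u_3,u_4$ do not all lie in the same half.

Fix values of these three variables at which the corresponding factors $F_{I_j}$ are nonzero, and integrate over $y$ first. This produces
\[
{\cal I}=\int_YF_*(U(y))W(y)\,\dd y,\qquad U=u_1,\qquad W=\frac{\chi_1\chi_2\chi_3\chi_4}{|u_x(z_2)u_y(z_3)u_x(z_4)|},
\]
where $F_*$ is $F_{I_0}$ or $F_{I_1}$. Put
\[
\xi=|u_2-u_3|\,|u_3-u_4|\asymp|x-x'|\,|y-y'|,\qquad P=N^{1-\beta}.
\]
We may assume $\xi>0$. By (b), the larger factor in $\xi$ lies between $T^{-2}|I|$ and $|I|$. So for every $y\in Y$ the longer side $r$ lies in $[T^{-3}|I|,T|I|]$. In particular $r\ge1/N$, and (\ref{curved}) holds.

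As $y$ varies, the corners $z_2,z_3,z_4$ slide along stable leaves. With a dot for $\dd/\dd y$,
\[
\dot x'=\frac1{\theta_2},\qquad\dot y'=\frac{\theta_3}{\theta_2},\qquad\dot x=\frac{\theta_3}{\theta_2\theta_4}.
\]
Thus $\theta_1\dot x=e^D$, and
\begin{align}
\dot U&=u_y(z_1)(1-e^D),\label{Udot}\\
\dot D&=\dot x\,(\Theta_1-\Theta_2+\Theta_3-\Theta_4)+(\dot x-\dot x')(\Theta_2-\Theta_3)+\psi_y(z_1)(1-e^D).\nonumber
\end{align}
The mixed difference of a $C^{1+\beta}$ function is at most $Cr^{\beta-1}|x-x'||y-y'|\le CP\xi$, as one sees by integrating along the shorter side. This applies to $\psi$ and to $\Theta$. Also $\dot x-\dot x'=O(|x-x'|)$ and $\Theta_2-\Theta_3=O(|y-y'|)$. As $D$ is bounded, $|1-e^D|\asymp|D|$. Therefore, on all of $Y$,
\begin{equation}\label{Dbounds}
c\xi\le|D|\asymp|\dot U|\le CP\xi,\qquad|\dot D|\le CP\xi .
\end{equation}

The corners move with bounded speed, so $W/|u_y(z_1)|$ has bounded $C^\beta$ norm in $y$. It vanishes at the ends of $Y$. By (\ref{Udot}) and (\ref{Dbounds}), $V=W/|\dot U|$ has $C^\beta$ norm at most $CP/\xi$. The function $U$ is monotone, and $U^{-1}$ has Lipschitz constant at most $C/\xi$. So
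\[
{\cal I}=\int F_*(s)\,V(U^{-1}s)\,\dd s,
\]
where $V\circ U^{-1}$, extended by zero, varies by at most $CP\xi^{-1}(N\xi)^{-\beta}$ on each cell.

If $N\xi\ge1$, the cells meeting $U(Y)$ have total length at most $CP\xi$. Since $F_*$ has mean zero on each of them,
\[
|{\cal I}|\le CP^2(N\xi)^{-\beta}.
\]
If $N\xi<1$, the same bound holds because ${\cal I}$ is bounded. Finally, $\int_{I^3}\xi^{-\beta}\dd u_2\,\dd u_3\,\dd u_4\le C|I|$ since $\beta<1$. Each mixed term is thus at most $C|I|N^{2-3\beta}=C|I|N^{-1+\epsilon}$ in absolute value. This proves (\ref{r2}).
\end{proof}

\subsection{End of the proof}

Given $0<\sigma<\lambda$, choose $\sigma'<\lambda$ and $\epsilon>0$ with $\sigma<(1-3\epsilon)\sigma'<\sigma'$. Set $T=\lfloor\sigma't/\ln4\rfloor$, so that $N\asymp e^{\sigma't}$. Parametrize the unstable arc through $z_0$ by $u(\gamma(s))=s\in[0,1]$, and put $F_t(s)=\tilde\rho(f^t\gamma(s))$. Stable leaves contract, so $\tilde K_t=F_t(u)+o(1)$ uniformly on $B$.

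We first show that the cell averages of $F_t$ tend to zero in $L^1$. Fix $j$, cut $f^{t-j}\gamma$ into arcs of length between $1$ and $2$, and pull this partition back to $[0,1]$. By bounded distortion, normalized length on each piece is carried to a density of uniformly bounded H\"older norm on its arc.

Such weighted unstable arcs equidistribute uniformly. (Thickening them along stable leaves gives a precompact family in $L^1(\T^2)$, to which mixing applies.) So the mean of $F_t$ on every piece is at most $\delta_j$ in absolute value, where $\delta_j\to0$ independently of $t$.

By the ergodic theorem, the piece containing almost any given $s$ has length $e^{-\lambda t+o(t)}$. Here we use that forward averages are constant on the leaves of the $C^1$ stable foliation. Take $\sigma'<\sigma''<\lambda$. The pieces longer than $e^{-\sigma''t}$ have total length $o(1)$. So do the shorter pieces that contain one of the $N+1$ cell endpoints. All other pieces lie inside cells. Hence the cell averages have $L^1$ norm at most $\delta_j+o(1)$, and $j$ is arbitrary.

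Subtract the cell averages from $F_t$. Then set the result to zero on every cell meeting a set in (a) or (b), and call the outcome $F$. The set in (a) is a union of cells, and its preimage in $B$ has area $o(1)$ by Lemma \ref{l3} and Markov's inequality. The cells removed for (b) have total length at most
\[
\sum_{k<T}2^k\big(2T^{-2}2^{-k}+2/N\big)\le2/T+2^{1-T}.
\]
All these functions are uniformly bounded, so $\|\chi\tilde K_t-\chi F(u)\|\to0$. Lemma \ref{l4}, applied to a fixed multiple of $F$, and (\ref{kyfan}) give
\[
\|\chi\tilde K_t\|_{e^{\sigma t}}\le o(1)+C\big(e^{\sigma t}N^{-1+3\epsilon}\big)^{1/4}\to0 .
\]
This is (A), and Theorem \ref{t2} is proved. \qed

\section{Analytical examples}

(i) \emph{Perturbed cat map.} The first example of Ref.~\cite{prosen} is $y'=y+x-\alpha\sin x$, $x'=x+y'$ (mod $2\pi$). Its Jacobian matrix
\[
\begin{pmatrix}2-\alpha\cos x&1\\1-\alpha\cos x&1\end{pmatrix}
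\]
has determinant one and, for $|\alpha|<1$, positive entries. So the map is Anosov by the cone criterion. A linearizable map has integer trace at every fixed point, whereas here the trace at the origin is $3-\alpha$. Hence
\begin{equation}
C_{\rm s}=\lambda(\alpha)>0\quad\text{for }0<|\alpha|<1,\qquad C_{\rm s}=0\quad\text{for }\alpha=0 .
\end{equation}
For $\alpha=0.5$, Ref.~\cite{prosen} reports $\lambda=0.9496$ and a finite-time estimate $C_{\rm s}=1.00$. Theorem \ref{t2} shows that the two quantities are in fact equal. The factor $v$ matters in such comparisons. For $\rho\propto2+\cos x+\cos y$ the limiting slope is $\lambda/5$, and it becomes $\lambda$ when the uniform part is subtracted.

(ii) \emph{Linear cat map.} For $\alpha=0$, the identity decomposition gives $\Gamma=0$. Now take the area-preserving shear
\[
\bpi(x,y)=\big(x+\sin(x+y),\ y-\sin(x+y)\big).
\]
It gives $S_{xy}=(\ell_2-\ell_1)\sin(x+y)$ with $\ell_1\ne\ell_2$, so $\Gamma=1$. Among Anosov maps of $\T^2$, the conjectured independence of the decomposition \cite{prosen} therefore holds exactly for the non-linearizable ones.

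(iii) \emph{Markov partitions.} Every Anosov map of $\T^2$ has a finite Markov partition \cite{bowen}. By (i), this property does not force $C_{\rm s}=0$ for smooth decompositions. The idea behind that statement of Ref.~\cite{prosen} does survive in rough coordinates. There is always a homeomorphism $H$, H\"older together with its inverse, with $H\circ f=L\circ H$ \cite{kh}. Taking $\bpi=H^{-1}$ gives $K_t=(\rho\circ H^{-1})\circ L^t$. The squared Fourier coefficients of a H\"older function have finite Shannon entropy, and $L^t$ only permutes them. That entropy bounds $h_t$, which thus stays bounded.

(iv) \emph{Several degrees of freedom.} Take $d$ copies of the map in (i) and a product density, and separate positions from momenta. The entropies add, so $h_t/t\to dv\lambda$, where the variance $v$ of each factor can be arbitrarily close to one. The constant $d$ in the bound on $h_t/t$ in Theorem \ref{t1} is therefore optimal in every dimension.

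\section{Conclusion}

We have determined the s-complexity of all smooth area-preserving Anosov maps of the two-torus. For a non-linearizable map and a non-constant density, $e^{\lambda t+o(t)}$ products are necessary and sufficient to represent the density to any small fixed $L^2$ accuracy, in all smooth coordinates. This confirms the central thesis of Ref.~\cite{prosen}, that $C_{\rm s}>0$ is strictly stronger than positive Kolmogorov-Sinai entropy. The implication follows from Theorem \ref{t1} and Pesin's formula, and linearizable maps show that the converse fails. In the Anosov class, the only additional requirement is non-linearity that no smooth conjugacy can remove.

Our lower bound uses uniform hyperbolicity and two dimensions. For the standard map and the four-dimensional examples of Ref.~\cite{prosen} we prove only the upper bound. It also remains to be seen whether the purity estimate extends to the Wigner separability entropy \cite{bcp} up to the Ehrenfest time.

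\begin{thebibliography}{99}
\bibitem{prosen} T. Prosen, Phys. Rev. E {\bf 83}, 031124 (2011); arXiv:1008.2419.
\bibitem{laks} A. Lakshminarayan, \emph{The classical counterpart of entanglement}, arXiv:quant-ph/0107078.
\bibitem{bcp} G. Benenti, G. G. Carlo and T. Prosen, Phys. Rev. E {\bf 85}, 051129 (2012).
\bibitem{bcr} P. D. Bergamasco, G. G. Carlo and A. M. F. Rivas, Phys. Rev. E {\bf 96}, 062144 (2017).
\bibitem{bhy} E. Bianchi, L. Hackl and N. Yokomizo, J. High Energy Phys. 03 (2018) 025.
\bibitem{jmr} J.-L. Joly, G. M\'etivier and J. Rauch, Ann. Math. {\bf 142}, 121 (1995).
\bibitem{christ} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.
\bibitem{rz} O. E. Raz and J. Zahl, \emph{On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes-R\'onyai theorem}, arXiv:2108.07311.
\bibitem{hk} S. Hurder and A. Katok, Publ. Math. IH\'ES {\bf 72}, 5 (1990).
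\bibitem{leclerc} G. Leclerc, \emph{Fourier decay of equilibrium states and the Fibonacci Hamiltonian}, arXiv:2507.23731.
\bibitem{horm} L. H\"ormander, Ark. Mat. {\bf 11}, 1 (1973).
\bibitem{kh} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995).
\bibitem{bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics 470 (Springer, 1975).
\bibitem{ghys} \'E. Ghys, Publ. Math. IH\'ES {\bf 78}, 163 (1993).
\bibitem{gu} R. Gu, C. R. Math. {\bf 362}, 1763 (2024); Corollary 1.7 of arXiv:2310.19088.
\bibitem{pp} W. Parry and M. Pollicott, Ast\'erisque {\bf 187--188} (1990), Chapter 4.
\end{thebibliography}

\end{document}
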